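# A short proof of the simultaneous development of shocks and cusps for 2D Euler in azimuthal symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buckmaster, Drivas, Shkoller and Vicol proved that smooth azimuthal solutions of the 2D Euler equations form a $C^{1/3}$ pre-shock. From it emerge a unique entropy-producing shock and two characteristic surfaces of $C^{1,1/2}$ cusps. We give a short proof of their theorem. Formation is reduced to a triangular system of ODEs. Development is obtained by contraction in a ball of Lipschitz functions, with the entropy on the shock treated as a parameter. The cusps are found by differentiating parallel to the shock. The proof needs less regularity of the pre-shock and gives uniqueness in a larger class.

## 1. Introduction

A compressive gas flow passes through two stages:

- in *shock formation*, a smooth solution steepens into a Hölder cusp, the *pre-shock*;
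- in *shock development*, the cusp opens into a discontinuity and emits weaker singularities along the slower characteristics.

Both stages were described in azimuthal symmetry in [BDSV]. Our purpose is to reprove that result by a much shorter argument.

### 1.1 The compressible Euler equations

We study
$$
\partial_t\rho+\operatorname{div}(\rho u)=0,\quad \partial_t(\rho u)+\operatorname{div}(\rho u\otimes u+pI)=0,\quad \partial_tE+\operatorname{div}((E+p)u)=0, \tag{1.1}
$$
with $p=(\gamma-1)(E-\frac12\rho|u|^2)=\frac1\gamma\rho^\gamma e^S$. As in [BDSV], we take $\gamma=2$ and work on the punctured plane. A *regular shock solution* is a weak solution with positive density that is locally Lipschitz off one hypersurface, across which it satisfies the Rankine–Hugoniot conditions.

### 1.2 Prior results

Shocks issuing from a first singularity were constructed for $2\times2$ systems in [Le, CD, Ko], in spherical symmetry in [Yi, CL], and for the restricted problem without symmetry in [Ch]. General one-dimensional systems are treated in [DY, YZ], and a pressureless rotating system in [CWX]. The weak singularities were predicted in [LL, §96]. To our knowledge, [BDSV] contains the only proof of the full theorem below. Its formation part rests on the self-similar analysis of [BSV]. That analysis was later replaced by a characteristic method in [NSV]; see also [ACG].

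We take from [BDSV] the form (2.1) of the equations, the unknowns $q^w,q^z,\varpi$, and the comparison of solutions in a frame attached to the shock. We use none of its estimates. Contraction in a weak norm on a set bounded in a strong norm is classical [LY], as is differentiation tangent to a boundary. Trading derivatives between transversal characteristics is the mechanism of [RR] and [NSV]. The change of unknown in Lemma 3.2 is an iterated version of a device of Lax [La].

### 1.3 Statement of the main result

**Theorem 1.1 (abbreviated version).** *For an open set of smooth azimuthal data with $S=0$ and vanishing subdominant Riemann variable, the solution of (1.1) forms an asymptotically self-similar pre-shock on a ray, at a time $T_*$. There $u_\theta$ and $\rho$ have $C^{1/3}$ cusps and $u_r$ has a $C^{1,1/3}$ cusp, given by fractional series. The solution continues as an entropy-producing regular shock solution, unique in the class of Definition 4.1, with the following properties.*

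- *On the shock, $u_\theta$, $\rho$ and $\partial_\theta u_r$ have jumps of size $(t-T_*)^{1/2}$, and $S$ has a jump of size $(t-T_*)^{3/2}$.*
- *On the particle surface leaving the pre-shock, $S,\rho,u_r$ have $C^{1,1/2}$ cusps on the shock side and are $C^2$ on the other side, while $u_\theta$ and $p$ are $C^2$.*
- *On the slow acoustic surface leaving the pre-shock, $u_\theta,\rho$ have $C^{1,1/2}$ cusps on the shock side and are $C^2$ on the other side, while $S=0$ and $u_r$ is $C^2$.*

The precise statement is Theorem 6.1. It contains Theorems 1.2, 7.1 and 7.2 of [BDSV] (arXiv numbering), subject to the corrections in Remark 6.2.

We quote one standard fact [Hö, §4.2; LY]. A strictly hyperbolic system in one space dimension with $C^n$ data has a unique local $C^n$ solution. This solution stays $C^n$ in any domain of determinacy where its values remain in a compact set of admissible states and its gradient remains bounded.

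## 2. Azimuthal symmetry

### 2.1 The equations

Let $a,b,c,k$ be functions of $(\theta,t)$, and set
$$
u_r=ra,\quad u_\theta=rb,\quad S=k,\quad \rho=\tfrac14r^2R,\quad R=c^2e^{-k},\quad w=b+c,\quad z=b-c .
$$
From now on $t$ denotes $\frac34$ of the physical time. Define
$$
\lambda_1=\tfrac13w+z,\qquad\lambda_2=\tfrac23(w+z),\qquad\lambda_3=w+\tfrac13z,\qquad L_i=\partial_t+\lambda_i\partial_\theta ,
$$
so that $\lambda_3-\lambda_2=\lambda_2-\lambda_1=\frac23c$. For locally Lipschitz solutions, (1.1) is equivalent to
$$
\begin{aligned}
L_3w-\tfrac14cL_3k&=-\tfrac83aw, & L_1z+\tfrac14cL_1k&=-\tfrac83az,\\
L_2k&=0, & L_2a&=F:=\tfrac43(b^2-a^2-\tfrac12c^2).
\end{aligned}\tag{2.1}
$$

### 2.2 The differentiated equations

Let $L=\partial_t+\lambda\partial_\theta$, and suppose that $Lu+\beta Lk=f$ with all functions locally Lipschitz. Then $q=u_\theta+\beta k_\theta$ satisfies
$$
q_t+(\lambda q)_\theta=f_\theta+\beta_tk_\theta-\beta_\theta k_t \tag{2.2}
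$$
in distributions. The flow of $\lambda$ is locally bi-Lipschitz, so (2.2) is an ODE along almost every characteristic. We use such identities in this sense.

Define
$$
q^w=w_\theta-\tfrac14ck_\theta,\qquad q^z=z_\theta+\tfrac14ck_\theta,\qquad g=\frac{k_\theta}R,\qquad \varpi=\frac{4(2b-a_\theta)}R .
$$
From (2.1) and (2.2) we obtain
$$
L_2R=-(\partial_\theta\lambda_2+\tfrac{16}3a)R,\qquad L_2g=\tfrac{16}3ag,\qquad L_2\varpi=\tfrac83a\varpi+\tfrac43c^2g, \tag{2.3}
$$
and
$$
\begin{aligned}
L_3q^w+q^w\partial_\theta\lambda_3&=\tfrac1{12}ck_\theta(q^w+q^z)-\tfrac83(aq^w+wa_\theta),\\
L_1q^z+q^z\partial_\theta\lambda_1&=-\tfrac1{12}ck_\theta(q^w+q^z)-\tfrac83(aq^z+za_\theta).
\end{aligned}\tag{2.4}
$$
Here $\partial_\theta\lambda_3=q^w+\frac13q^z+\frac16ck_\theta$ and $\partial_\theta\lambda_1=\frac13q^w+q^z-\frac16ck_\theta$.

### 2.3 The Rankine–Hugoniot conditions

Let the shock be $\theta=\mathfrak s(t)$. We write $f_\pm$ for the traces from $\theta\gtrless\mathfrak s$ and put $[f]=f_--f_+$. The derivative parallel to the shock is
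$$
D=\partial_t+\dot{\mathfrak s}\,\partial_\theta .
$$
Let $v=\frac34\dot{\mathfrak s}-b$. When $v_\pm>0$, the jump conditions read
$$
[Rv]=[R(v^2+\tfrac18c^2)]=[v^2+\tfrac12c^2]=[a]=0. \tag{2.5}
$$

**Lemma 2.1.** *Let $z_+=k_+=0$ and $v_\pm>0$. Let $(w_-,z_-,k_-)$ be close to $(w_+,0,0)$, with $[w]\neq0$. Then the first three conditions in (2.5) are equivalent to*
$$
\dot{\mathfrak s}=\Sigma(w_-,w_+),\qquad z_-=\mathcal Z(w_-,w_+),\qquad k_-=\mathcal K(w_-,w_+).
$$
*The functions $\Sigma$, $\mathcal Z/[w]^3$ and $\mathcal K/[w]^3$ are smooth, and*
$$
\Sigma=\tfrac12(w_-+w_+)+O([w]^2),\quad \mathcal Z=-\frac{9[w]^3}{16w_+^2}+O([w]^4),\quad \mathcal K=\frac{4[w]^3}{w_+^3}+O([w]^4).
$$
*Moreover, (2.5) implies $[\varpi]=0$.*

**Proof.** Put $\mu=R_-/R_+$. If $\mu=1$ there is no jump. Otherwise (2.5) is solved by
$$
v_-=\frac{v_+}\mu,\quad v_+^2=\frac{\mu c_+^2}{2(3-\mu)},\quad c_-^2=\frac{(3\mu-1)c_+^2}{\mu(3-\mu)},\quad e^{k_-}=1+\frac{(\mu-1)^3}{\mu^2(3-\mu)} .
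$$
Also $b_+=c_+=\frac12w_+$ and $[b]=v_+-v_-$. To leading order in $\mu-1$, this gives
$$
[w]\sim c_+(\mu-1),\quad \dot{\mathfrak s}-w_+\sim\tfrac12c_+(\mu-1),\quad z_-\sim-\tfrac9{64}c_+(\mu-1)^3,\quad k_-\sim\tfrac12(\mu-1)^3 .
$$
The first relation lets us replace $\mu$ by $w_-$ as the parameter.

Finally, the equation for $a$ can be written as
$$
\tfrac34Da=-\tfrac14Rv\,\varpi+(\tfrac34\dot{\mathfrak s})^2-a^2-(v^2+\tfrac12c^2).
$$
By (2.5), the quantities $Da$, $Rv$, $a$ and $v^2+\frac12c^2$ do not jump. Hence neither does $\varpi$. ∎

### 2.4 Outline of the proof

**Step 1: formation.** Suitably corrected derivatives of $a$ satisfy ODEs along particle paths which do not contain $w_\theta$. The solution therefore stays smooth in the labels of the 3-characteristics.

**Step 2: prescribed entropy.** We prescribe $k_-=\mathfrak k(t)$ in place of the condition $k_-=\mathcal K$. A single contraction, using only Lipschitz bounds, produces the shock curve and an exact solution of (2.1).

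**Step 3: the true entropy.** The map $\mathfrak k\mapsto\mathcal K(w_-,w_+)$ is also a contraction, and it preserves a bound on $\ddot{\mathfrak k}$. Its iterates are exact solutions, so (2.3) and (2.4) are available for them. No second derivative of an approximate solution is ever estimated.

**Step 4: the cusps.** The entropy and the vorticity are given by explicit formulas. The quantity $Dq^z$ is nearly constant along 1-characteristics, so its size and sign can be read off on the shock.

## 3. Detailed shock formation

Let $\nu=\varepsilon^{3/2}$ and $n\ge4$. At $t=-\varepsilon$ we prescribe $z=k=0$ and $(w,a)=(w_{\rm in},a_{\rm in})\in C^n(\mathbb T)$. With $f(y)=\varepsilon w_{\rm in}'(\nu y)$, we assume that
$$
\begin{gathered}
M^{-1}\le w_{\rm in}\le M,\qquad \|f\|_{C^3}\le M,\qquad \max_{j\le4}\nu^j\|a_{\rm in}^{(j)}\|_\infty\le M,\\
f(0)=-1,\qquad f(y)\ge-1+M^{-1}\min(y^2,1)\quad\text{for }|\nu y|\le\pi .
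\end{gathered}\tag{3.1}
$$
The data of [BDSV, §4.2.1] satisfy (3.1) with $M$ independent of $\varepsilon$, since there $|f|\le(1+y^2)^{-1/3}$. After a translation and small changes of $\varepsilon$ and $M$, (3.1) survives $C^4$-small perturbations.

**Theorem 3.1 (shock formation).** *If $\varepsilon\le\varepsilon_0(M)$, the solution is $C^n$ up to a time $T_*=O(\varepsilon^{3/2})$. At that time it is continuous, and it is $C^n$ except at one point $\xi_*$. Put $X=(\theta-\xi_*)^{1/3}$.*

1. *There are constants $\mathsf a_i$, with $\mathsf a_0=\kappa>0$ and $\mathsf a_1=-\mathsf b<0$, such that*
$$w(\theta,T_*)=\sum_{i=0}^{n-2}\mathsf a_iX^i+o(|X|^{n-2}).$$
*This expansion may be differentiated $n$ times.*

2. *The functions $\varpi$ and $\varpi_\theta$ are continuous up to $T_*$. With $\varpi_*=\varpi(\xi_*,T_*)$,*
$$a(\theta,T_*)=\mathsf a_0'+\mathsf a_1'X^3-\tfrac34\mathsf b(1-\tfrac18\kappa\varpi_*)X^4+O(|X|^5).$$
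*This expansion may be differentiated three times.*

3. *Let $\xi(t)$ be the 3-characteristic ending at $\xi_*$. As $\tau=T_*-t\to0$,*
$$\tau^{-1/2}\big(w(\xi(t)+\tau^{3/2}y,t)-\kappa\big)\to\overline W(y)$$
*locally uniformly, where $\overline W+\mathsf b^{-3}\overline W^3=-y$.*

While the solution is classical we have $z=k=0$, and (2.1) reduces to
$$
L_3w=-\tfrac83aw,\qquad L_2a=\tfrac16w^2-\tfrac43a^2 .
$$
For small $\varepsilon$ and $t\le\varepsilon$, these equations give $(2M)^{-1}\le w\le2M$ and $|a|\le2M$.

### 3.1 A hierarchy of transported quantities

**Lemma 3.2.** *There are functions $\alpha_0=a,\alpha_1,\dots,\alpha_n$ such that*
$$
L_2\alpha_j=G_j(w,\alpha_0,\dots,\alpha_j),\qquad \nu w^{-2}\partial_\theta\alpha_j=\alpha_{j+1}-H_j(w,\alpha_0,\dots,\alpha_j),
$$
*the second identity for $j<n$. Here $G_j,H_j$ are smooth for $w>0$ and polynomial in $\nu$. The $\alpha_j$ are bounded as long as the solution is classical and $t\le\varepsilon$. For $j\le4$ the bounds depend only on $M$.*

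**Proof.** Let $\Lambda=\nu w^{-2}\partial_\theta$. Since $L_2w=-\frac13ww_\theta-\frac83aw$, we have
$$
L_2\Lambda=\Lambda L_2+\tfrac{16}3a\Lambda,\qquad \Lambda w=-3\nu w^{-3}L_2w-8\nu aw^{-2}.
$$
Given $\alpha_0,\dots,\alpha_j$, set
$$
H_j=3\nu\int_1^w s^{-3}\partial_wG_j(s,\alpha_0,\dots,\alpha_j)\,ds,\qquad \alpha_{j+1}=\Lambda\alpha_j+H_j .
$$
The terms containing $L_2w$ cancel in $L_2\alpha_{j+1}$, and what remains is
$$
G_{j+1}=-8\nu aw^{-2}\partial_wG_j+\tfrac{16}3a(\alpha_{j+1}-H_j)+\sum_{i\le j}\big((\alpha_{i+1}-H_i)\partial_{\alpha_i}G_j+G_i\,\partial_{\alpha_i}H_j\big).
$$
This is affine in $\alpha_{j+1}$. The initial values of $\alpha_j$ are controlled by (3.1) for $j\le4$, and they are finite for $j\le n$. The bounds follow from Grönwall's inequality by induction on $j$. ∎

The first step of this construction gives $\alpha_1=\nu(1-\varpi/16)$.

### 3.2 Proof of Theorem 3.1

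Let $\eta(x,t)$ be the flow of $\lambda_3=w$. Put
$$
W=w\circ\eta,\qquad A_j=\alpha_j\circ\eta,\qquad J=\eta_x,\qquad N=\varepsilon W_x .
$$
In the variables $y=x/\nu$ and $s=1+t/\varepsilon\in[0,2]$, these satisfy
$$
W_y=\varepsilon^{1/2}N,\qquad \partial_yA_j=JW^2(A_{j+1}-H_j), \tag{3.2}
$$
$$
J_s=N,\qquad N_s=-\tfrac83\varepsilon A_0N-\tfrac83\varepsilon^{1/2}W^3(A_1-H_0)J, \tag{3.3}
$$
with $(J,N)=(1,f)$ at $s=0$.

The linear system (3.3) has bounded coefficients, so $(J,N)$ is bounded. Suppose that it is bounded in $C^{m-1}_y$, with $m\le n-1$. Repeated use of (3.2) bounds $W,A_0,A_1$ in $C^m_y$, and then (3.3) bounds $(J,N)$ in $C^m_y$. Thus $(J,N)$ is bounded in $C^{n-1}_y$, and
$$
\|J-1-sf\|_{C^3_y}+\|N-f\|_{C^3_y}\le C(M)\varepsilon^{1/2}. \tag{3.4}
$$

*The first singularity.* We have $w_\theta\circ\eta=N/(\varepsilon J)$, and $a_\theta$ is bounded. The solution therefore persists until $\min J$ reaches zero. By (3.4) this happens at $s=1+O(\varepsilon^{1/2})$, which defines $T_*$.

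By (3.3), $\eta$ and $W$ converge in $C^n$ as $t\to T_*$. The $A_j$ with $j<n$ converge uniformly, because $\partial_tA_j=G_j+\frac13\nu^{-1}W^3(A_{j+1}-H_j)$ is bounded.

By (3.1) and (3.4), the zeros of $J(\cdot,T_*)\ge0$ lie in an interval $|y|\le C\varepsilon^{1/4}$. On it $J_{yy}\ge1/M$, since $f''(0)\ge2/M$. So there is exactly one zero $x_*$, and at $(x_*,T_*)$ we have
$$
\eta_x=\eta_{xx}=0,\qquad \eta_{xxx}>0,\qquad W_x<0 .
$$
Put $\xi_*=\eta(x_*,T_*)$. Away from $\xi_*$ the gradient stays bounded, so the solution stays $C^n$ there.

*The expansions.* Translate so that $x_*=0$. By Taylor's formula, $\eta(x,T_*)-\xi_*=x^3\Gamma(x)$ with $\Gamma(0)>0$. Here $\Gamma$ is a polynomial plus a remainder whose $j$-th derivative is $o(|x|^{n-3-j})$ for $j\le n$. The same is then true of $\Gamma^{1/3}$.

Hence $X=x\Gamma^{1/3}$ is a polynomial plus a remainder whose $j$-th derivative is $o(|x|^{n-2-j})$. By the chain rule, this property is preserved under inversion and under composition with $W(\cdot,T_*)$. This proves (1), with $\mathsf b=-W_x(0,T_*)\Gamma(0)^{-1/3}$. The other coefficients are found in the same way from the Taylor polynomials of $\eta$ and $W$.

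Next, $\varpi_\theta=-16\nu^{-2}w^2(\alpha_2-H_1)$ is continuous, and by (3.2) it is Lipschitz in $x$. Statement (2) now follows from (1) and $a_\theta=w-\frac1{16}w^2\varpi$.

Finally, let $m_*=-W_x(0,T_*)$. Since $J_t=W_x$, we have, locally uniformly in $\zeta$,
$$
\eta(\tau^{1/2}\zeta,t)-\xi(t)=\tau^{3/2}\big(m_*\zeta+\Gamma(0)\zeta^3+o(1)\big),\qquad W(\tau^{1/2}\zeta,t)-\kappa=\tau^{1/2}(-m_*\zeta+o(1)).
$$
Eliminating $\zeta$ gives (3). ∎

**Remark 3.3.** The data of [BDSV] satisfy $|w_{\rm in}-\kappa_0|\le\kappa_0/8$ and $|a_{\rm in}'|\le\kappa_0/14$. Along their respective characteristics, $w$ and $\varpi$ change by a factor $1+O(\varepsilon)$. Hence $\kappa\varpi_*\ge16\cdot\frac79\cdot\frac{45}{49}-O(\varepsilon)>11$, and the coefficient of $X^4$ in (2) is not zero.

## 4. Shock development

### 4.1 Pre-shock data and the class of solutions

Move the pre-shock to $(\theta,t)=(0,0)$. We assume that $z_0=k_0=0$, that $a_0,\varpi_0\in C^1(\mathbb T)$, and that $w_0\in C(\mathbb T)\cap C^2(\mathbb T\setminus\{0\})$ is positive, with $w_0(0)=\kappa$ and
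$$
w_0'=-\tfrac13\mathsf b\theta^{-2/3}+\tfrac23\mathsf c\theta^{-1/3}+o(|\theta|^{-1/3}),\qquad w_0''=\tfrac29\mathsf b\theta^{-5/3}+O(|\theta|^{-4/3}),\qquad \mathsf b>0. \tag{4.1}
$$
These conditions follow from Theorem 3.1. They also follow from the hypotheses of [BDSV, §5.1].

Given a curve $\mathfrak s$, let $y=\theta-\mathfrak s(t)$. Cutting along the shock gives the strip $\Omega=\{0\le y\le2\pi,\ 0\le t\le T\}$, whose sides carry the traces $f_+$ and $f_-$. In the coordinates $(y,t)$, the operator $D$ is the time derivative. We write $|y|$ and $|x|$ for distances to $2\pi\mathbb Z$, and we treat points just below $2\pi$ as negative. Our weight is
$$
\ell=(|y|+t^{3/2})^{1/3}.
$$

**Definition 4.1.** A *state* is a tuple $\Xi=(\mathfrak s,z,k,a)$ such that:

- $\mathfrak s\in C^1[0,T]$, $\mathfrak s(0)=0$ and $|\dot{\mathfrak s}-\kappa|\le Mt^{3/4}$;
- $z,k,a$ are Lipschitz on $\Omega$, have initial values $0,0,a_0$, and have first derivatives in $(y,t)$ bounded by $M$.

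A weak solution belongs to $\mathcal X(M,T)$ if $(\mathfrak s,z,k,a)$ is a state, and $w$ is bounded, equals $w_0$ at $t=0$, and is locally Lipschitz on $\Omega$ away from the pre-shock.

Every solution in the uniqueness class of [BDSV, Definitions 5.3 and 5.4] lies in some $\mathcal X(M,T)$.

**Theorem 4.2 (shock development).** *If $M$ is large and $T$ is small, depending on $M$ and the data, then $\mathcal X(M,T)$ contains exactly one weak solution. It is a regular shock solution, and as $t\to0$,*
$$
[w]\sim2\mathsf b^{3/2}t^{1/2},\qquad [z]\sim-\tfrac92\mathsf b^{9/2}\kappa^{-2}t^{3/2},\qquad [k]\sim32\,\mathsf b^{9/2}\kappa^{-3}t^{3/2}.
$$

The equations are invariant under multiplying $w,z,a$ by a constant and dividing time by it. We therefore assume $\mathsf b=1$.

Implicit constants may depend on $M$ and the data, but not on $T$. We write $o(1)$ for quantities that vanish with $T$, and $f\simeq f'$ for $f=(1+O(t^{1/4}))f'$. The symbol $\|\cdot\|$ is the supremum norm. The symbol $\delta$ denotes a difference, taken at equal $(y,t)$ for functions on $\Omega$. The states form a complete metric space under
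$$
d=\|\delta\dot{\mathfrak s}\|+T^{-1/2}\|\delta(z,k,a)\| .
$$

### 4.2 A state determines $w$

**Lemma 4.3.** *For each state, the first equation of (2.1) has a unique solution $w$ with the regularity and initial value of Definition 4.1. Let $\eta$ be its 3-flow, $W=w\circ\eta$ and $J=\eta_x$. Along characteristics in $\Omega$ we have $|x|^{1/3}\asymp\ell$, $J\asymp1$, and*
$$
W=w_0+O(t),\quad \eta=x+tw_0+O(t^2),\quad W_x=w_0'+O(1),\quad J=1+tw_0'+O(t). \tag{4.2}
$$
*Let $h=\mathfrak s-\kappa t$. The labels $x_\pm$ that reach the shock at time $t$ satisfy*
$$
x_\pm^{1/3}=\pm t^{1/2}+\frac h{2t}+O(t),\qquad w_\pm=\kappa\mp t^{1/2}-\frac h{2t}+O(t). \tag{4.3}
$$
*Furthermore,*
$$
|\lambda_3-\dot{\mathfrak s}|\lesssim\ell,\qquad |w_\theta|\lesssim\ell^{-2},\qquad |Dw|\lesssim\ell^{-1}, \tag{4.4}
$$
*and for two states,*
$$
\|\delta w\|\le(\tfrac12+o(1))\,d. \tag{4.5}
$$

**Proof.** Extend $z,k,a$ beyond the sides of $\Omega$ as functions constant in $y$. With $Y=\eta-\mathfrak s$, the characteristic system is
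$$
\dot Y=W+\tfrac13z-\dot{\mathfrak s},\qquad \dot W=\tfrac18(W-z)\tfrac{d}{dt}k-\tfrac83aW,\qquad (Y,W)(0)=(x,w_0(x)), \tag{4.6}
$$
where $z,k,a$ are evaluated at $(Y,t)$.

For two pairs of uniformly Lipschitz functions of $t$, integration by parts gives
$$
\Big|\delta\!\int_0^tc\,dk\Big|=\Big|\int_0^t\delta c\,d\tilde k+c\,\delta k\Big|_0^t-\int_0^t\delta k\,dc\Big|\lesssim t\|\delta c\|+\|\delta k\| . \tag{4.7}
$$
Consider the Picard map for (4.6) that updates $W$ first and then $Y$. It preserves a set of uniformly Lipschitz curves. By (4.7), it is a contraction for the norm $\|W\|+T^{-1/2}\|Y\|$. So (4.6) is uniquely solvable, and the first two estimates in (4.2) hold.

Now apply (4.7) to two solutions of (4.6), allowing both the labels and the states to differ. After absorbing terms with a factor $t$, we obtain
$$
|\delta W-\delta w_0|+t^{-1}|\delta Y-\delta x-t\,\delta w_0+\delta\mathfrak s|\lesssim|\delta x|+t|\delta w_0|+t\|\delta\dot{\mathfrak s}\|+\|\delta(z,k,a)\| . \tag{4.8}
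$$

*One state, two labels.* On the set $|x|^{2/3}\ge\frac23t$, (4.1) gives $t|w_0'|\le\frac12+o(1)$. There (4.8) yields the rest of (4.2), and $J\ge\frac13$. With $\xi=x^{1/3}$ we have
$$
Y=\xi^3-t\xi-h+O(t\xi^2+t^2),\qquad h=O(t^{7/4}).
$$
At $\xi^2=\frac23t$ the sign of $Y$ is opposite to that of $\xi$. Hence there is exactly one zero $x_\pm(t)$ on each side, and expanding at $\xi=\pm t^{1/2}$ gives (4.3).

For small labels beyond $x_\pm(t)$, the velocity $\dot Y=-\xi+O(\xi^2+t^{3/4})$ points toward the shock throughout $[0,t]$. These characteristics have therefore not left $\Omega$ earlier, and the other labels stay far from the shock. Thus $Y(\cdot,t)$ maps the surviving labels bi-Lipschitzly onto $[0,2\pi]$. This defines $w$, and (4.4) follows from (4.2) and $Dw=L_3w-(\lambda_3-\dot{\mathfrak s})w_\theta$.

Any other solution satisfies (4.6) along its characteristics until they leave $\Omega$, so it coincides with $w$.

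*Two states, one label.* Now (4.8) gives
$$
|\delta W|\le o(1)\,d,\qquad |\delta Y|\le(1+o(1))\,t\,d .
$$
Suppose that $Y(x,t)=\tilde Y(\tilde x,t)=y$. By (4.3), all labels between $x$ and $\tilde x$ satisfy $t|w_0'|\le\frac13+o(1)$. Hence $t|\tilde W_x|\le(\frac12+o(1))\tilde J$ there. It follows that
$$
|\delta w(y,t)|\le|\delta W(x,t)|+(\tfrac12+o(1))\,t^{-1}|\delta Y(x,t)|,
$$
which is (4.5). ∎

### 4.3 The slow characteristics

For $i=1,2$ we have $\lambda_i-\dot{\mathfrak s}=-\frac{3-i}3\kappa+O(\ell)$. Near the pre-shock, the $i$-characteristics therefore cross the shock from $+$ to $-$ with relative speed bounded below. Along any of them,
$$
\int_0^t\ell^{-2}\,dt'\lesssim t^{1/3}. \tag{4.9}
$$
Since $|\partial_\theta\lambda_i|\lesssim\ell^{-2}$, the flows have spatial derivative $1+O(t^{1/3})$ on each side of the shock. For the same reason, exactly one $i$-characteristic $\mathfrak s_i$ leaves the pre-shock. It is $C^1$, and $\dot{\mathfrak s}_i\simeq\frac i3\kappa$.

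In the wedge $\mathcal D_i=\{\mathfrak s_i<\theta<\mathfrak s\}$, let $\tau_i(\theta,t)$ be the time at which the $i$-characteristic through $(\theta,t)$ left the shock. Then
$$
\partial_\theta\tau_i\simeq\frac3{(3-i)\kappa},\qquad \tau_i\asymp\theta-\mathfrak s_i,\qquad L_3\tau_2\simeq1,\qquad L_1\tau_2\simeq-1. \tag{4.10}
$$
Powers of $\tau_i$ are understood to be zero outside $\mathcal D_i$.

### 4.4 Solutions with prescribed entropy on the shock

Let $\mathcal Y$ be the set of Lipschitz functions $\mathfrak k$ on $[0,T]$ with $\mathfrak k(0)=0$ and $|\dot{\mathfrak k}|\le t^{1/4}$.

**Proposition 4.4.** *For each $\mathfrak k\in\mathcal Y$ there is a unique state which, together with its $w$, solves (2.1) in $\Omega$ and satisfies*
$$
\dot{\mathfrak s}=\Sigma(w_-,w_+),\qquad z_-=\mathcal Z(w_-,w_+),\qquad k_-=\mathfrak k,\qquad [a]=0 .
$$
*It has $k=0$ outside $\mathcal D_2$ and $z=0$ outside $\mathcal D_1$. The map $\Psi(\mathfrak k)=\mathcal K(w_-,w_+)$ is a contraction of $\mathcal Y$ in the supremum norm.*

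**Proof.** Given a state, compute $w$ by Lemma 4.3, and form $c,L_1,L_2,F$ from $w,z,a,\mathfrak s$. Define a new tuple, marked by hats, by $\dot{\hat{\mathfrak s}}=\Sigma(w_-,w_+)$ and the linear problems
$$
\begin{aligned}
L_2\hat k&=0, &\hat k_-&=\mathfrak k,\\
L_1\hat z+\tfrac14cL_1\hat k&=-\tfrac83az, &\hat z_-&=\mathcal Z(w_-,w_+),\\
L_2\hat a&=F, &[\hat a]&=0 .
\end{aligned}
$$
These are posed in the coordinates $(y,t)$ with initial values $0,0,a_0$, and are solved by integration along characteristics. The boundary and initial values agree at the pre-shock, so the solutions are continuous across $\mathfrak s_1$ and $\mathfrak s_2$. They are locally Lipschitz; for $\hat z$ this follows from (4.7).

*The new tuple is a state.* By (4.3),
$$
|\dot{\hat{\mathfrak s}}-\kappa|\le\frac{|h|}{2t}+Ct\le\tfrac27Mt^{3/4}+Ct\le Mt^{3/4}.
$$
By (4.10), $|\nabla\hat k|\lesssim t^{1/4}$. By (4.4), $|\dot w_\pm|\lesssim t^{-1/2}$, so $\mathcal Z(w_-,w_+)$ and $\mathcal K(w_-,w_+)$ have time derivatives $O(t^{1/2})$. In particular $\Psi(\mathcal Y)\subset\mathcal Y$.

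The quantity $\hat z_\theta+\frac14c\hat k_\theta$ vanishes initially and is $O(t^{1/4})$ on the shock. It satisfies (2.2) with right side $O(\ell^{-2})$. Hence (4.9) gives $|\nabla\hat z|\lesssim t^{1/4}$.

Similarly, $\hat a_\theta$ satisfies (2.2) with right side $O(\ell^{-2})$. Across the shock it changes by $O(t^{1/2})(1+|\hat a_\theta|)$, because $(\dot{\mathfrak s}-\lambda_2)\hat a_\theta+F=D\hat a$ does not jump. So $|\hat a_\theta|\le\|a_0'\|+o(1)$. The equation then bounds $D\hat a$ by a constant depending only on the data, up to $o(1)$. It suffices to take $M$ larger than these constants.

*Contraction.* Take two states and two functions in $\mathcal Y$. Subtracting the equations and using (4.5), we find
$$
L_2\delta\hat k=O(d),\qquad L_2\delta\hat a=O(d),\qquad L_1(\delta\hat z+\tfrac14c\,\delta\hat k)=\tfrac14\delta\hat k\,L_1c+O(d).
$$
Here $\int|L_1c|\,dt\lesssim1$ by (4.9). Since $[w]=O(t^{1/2})$, Lemma 2.1 gives
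$$
\|\delta\Sigma\|\le(1+o(1))\|\delta w\|,\qquad \|\delta\mathcal Z\|+\|\delta\mathcal K\|\lesssim T\|\delta w\| .
$$
Integrating along characteristics, we get $\|\delta(\hat z,\hat k,\hat a)\|\lesssim Td+\|\delta\mathfrak k\|$. Therefore
$$
\hat d\le(\tfrac12+o(1))\,d+CT^{-1/2}\|\delta\mathfrak k\| .
$$
For fixed $\mathfrak k$ there is thus a unique fixed point. Two such fixed points satisfy $d\lesssim T^{-1/2}\|\delta\mathfrak k\|$, and so $\|\delta\Psi\|\lesssim T^{1/2}\|\delta\mathfrak k\|$.

The statements on the supports follow by integrating (2.1) along characteristics that start at $t=0$. ∎

### 4.5 Second derivatives of $w$

Let $\mathcal Y'$ consist of those $\mathfrak k\in\mathcal Y$ for which $\dot{\mathfrak k}$ is locally Lipschitz on $(0,T]$ and $|\ddot{\mathfrak k}|\le t^{-3/4}$. This is a nonempty closed subset of $\mathcal Y$. Fix $\mathfrak k\in\mathcal Y'$, and let $V=(w,z,k,a)$ be the corresponding solution.

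Let $\phi(s)$ be the 2-characteristic through $(\theta,t)$, and let $I(s)=\exp(\frac83\int_s^ta\circ\phi)$. Until $\phi$ meets the shock, the first equation in (2.3) gives
$$
R(\phi(s),s)\,\partial_\theta\phi(s)=R(\theta,t)\,I(s)^2. \tag{4.11}
$$
Put $j=R_-(\dot{\mathfrak s}-\lambda_{2,-})\simeq\kappa^3/12$. In $\mathcal D_2$ we have $k=\mathfrak k(\tau_2)$, and hence
$$
\partial_\theta\tau_2=\frac{R\,I(\tau_2)^2}{j(\tau_2)},\qquad g=g_-(\tau_2)\,I(\tau_2)^2,\qquad g_-=\frac{\dot{\mathfrak k}}j . \tag{4.12}
$$
Since $|\frac{d}{dt}j|\lesssim t^{-1/2}$, the function $g$ is continuous on $\Omega$ and $|\nabla g|\lesssim\tau_2^{-3/4}$. By (4.10),
$$
\int|\nabla g|\,dt\lesssim1\quad\text{along every 3-characteristic.} \tag{4.13}
$$

**Lemma 4.5.** *The function $q^w$ is locally Lipschitz on $\Omega$ away from the pre-shock. With $w_0$ evaluated at the label $x$,*
$$
q^w=\frac{w_0'}{1+tw_0'}+O(1),\quad q^w_\theta=\frac{w_0''}{(1+tw_0')^3}+O(\ell^{-4}),\quad L_3q^w=-(q^w)^2+O(\ell^{-2}). \tag{4.14}
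$$
*If $V$ is $C^1$ on $\Omega$ away from the pre-shock, then so is $q^w$.*

**Proof.** The first and third estimates follow from (4.2) and (2.4). For the second, work in the coordinates $(x,t)$, with a dot denoting $L_3$. By (2.4), $J$ and $N=Jq^w$ satisfy
$$
\dot J=N+(\tfrac13q^z+\tfrac16ck_\theta)J,\qquad \dot N=(\tfrac1{12}ck_\theta-\tfrac83a)N+(\tfrac1{12}ck_\theta q^z-\tfrac83wa_\theta)J .
$$
In these coefficients we substitute
$$
k_\theta=Rg,\qquad \tfrac23ca_\theta=\dot a-F,\qquad \tfrac43cq^z=\dot z+\tfrac14c\dot k+\tfrac83az .
$$
They then become affine in $\dot V$.

Fix a label $x_0$, put $\ell_0=|x_0|^{1/3}$, and let $U=(J,\ell_0^2N)^T$ for $x$ near $x_0$. Then
$$
\dot U=\mathsf MU,\qquad \mathsf M=\ell_0^{-2}\begin{pmatrix}0&1\\0&0\end{pmatrix}+\mathsf A(V,g)+\mathsf B(V,g)\cdot\dot V ,
$$
where $\mathsf A$ and $\mathsf B$ are smooth, uniformly in $\ell_0$.

Let $\mathsf Q=\mathsf B\cdot V_x$ and $\mathcal U=U_x-\mathsf QU$. The terms containing $\dot V_x$ cancel in the equation for $\mathcal U$, which reads
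$$
\dot{\mathcal U}=\mathsf M\,\mathcal U+\big(\mathsf M\mathsf Q-\mathsf Q\mathsf M+\mathsf A_x+\mathsf B_x\cdot\dot V-\dot{\mathsf B}\cdot V_x\big)U. \tag{4.15}
$$
Only first derivatives of $V$ and $g$ occur here. We have $|U|+|\dot V|\lesssim1$, $|V_x|\lesssim\ell_0^{-2}$ and $t\lesssim\ell_0^2$. Together with (4.13), these bounds show that the forcing in (4.15) has time integral $O(\ell_0^{-2})$.

The computation is justified by mollifying $V$ and $g$ in $(x,t)$. The bounds are uniform, and the first derivatives converge in $L^1$. So $U$ is locally Lipschitz and (4.15) holds in integrated form.

The propagator of $\mathsf M$ equals $\begin{pmatrix}1&t\ell_0^{-2}\\0&1\end{pmatrix}+O(t)$, and $\mathcal U(0)=(0,\ell_0^2w_0'')^T+O(\ell_0^{-2})$. Hence
$$
J_x=tw_0''+O(\ell^{-2}),\qquad N_x=w_0''+O(\ell^{-4}).
$$
Inserting these and (4.2) into $q^w_\theta=(N_xJ-NJ_x)/J^3$ gives the second estimate.

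Suppose finally that $V$ is $C^1$. By (4.12), $\tau_2$ is $C^1$, and $\nabla g=\dot g_-(\tau_2)\Gamma_1+\Gamma_2$ in $\mathcal D_2$, with $\Gamma_1,\Gamma_2$ continuous up to the boundary for $t>0$. Since $\dot g_-\in L^1$ and $L_3\tau_2\simeq1$, the forcing in (4.15) depends continuously on $x$ as an element of $L^1(dt)$. Thus $\mathcal U$ is continuous, and $U$ is $C^1$. ∎

### 4.6 Proof of Theorem 4.2

*Existence.* We show that $\Psi(\mathcal Y')\subset\mathcal Y'$. On the shock, the first equation of (2.1) gives
$$
\dot w_\pm=\tfrac14c_\pm\dot k_\pm+(\dot{\mathfrak s}-\lambda_{3,\pm})\,q^w_\pm-\tfrac83aw_\pm , \tag{4.16}
$$
where dots now denote derivatives along the shock. The right side is locally Lipschitz for $t>0$. By (4.1), (4.3) and (4.14),
$$
\dot{\mathfrak s}-\lambda_{3,\pm}\simeq\pm t^{1/2},\qquad q^w_\pm\simeq-\tfrac12t^{-1},\qquad q^w_\theta\simeq\pm\tfrac34t^{-5/2}\ \text{ near the shock}.
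$$
It follows that $\dot w_\pm\simeq\mp\frac12t^{-1/2}$, and hence that $\ddot{\mathfrak s}=O(t^{-1/4})$. Also,
$$
\dot q^w_\pm=L_3q^w+(\dot{\mathfrak s}-\lambda_3)q^w_\theta\simeq\tfrac12t^{-2}.
$$
Differentiating (4.16), we obtain
$$
\ddot w_\pm\simeq(\pm\tfrac12t^{-1/2})(-\tfrac12t^{-1})\pm\tfrac12t^{1/2}t^{-2}=\pm\tfrac14t^{-3/2}.
$$
Lemma 2.1 now gives
$$
[w]\simeq2t^{1/2},\qquad \mathcal Z(w_-,w_+)\simeq-\tfrac92\kappa^{-2}t^{3/2},\qquad \mathcal K(w_-,w_+)\simeq32\kappa^{-3}t^{3/2}, \tag{4.17}
$$
and each of these relations may be differentiated twice. In particular $|\frac{d^2}{dt^2}\Psi(\mathfrak k)|\lesssim t^{-1/2}$, which is less than $t^{-3/4}$ for small $T$.

So the fixed point of $\Psi$ lies in $\mathcal Y'$. The corresponding solution satisfies (2.1) and (2.5), and is therefore a regular shock solution.

*Uniqueness.* Take any weak solution in $\mathcal X(M,T)$. Its $w$ is the one given by Lemma 4.3, so (4.3) and §4.3 apply. Integrating along slow characteristics gives $z_+=k_+=0$, and $v_\pm>0$ because both traces are close to $(\kappa,0,0)$.

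Lemma 2.1 then shows that this solution is the one of Proposition 4.4, with $\mathfrak k=k_-=\mathcal K(w_-,w_+)\in\mathcal Y$. Thus $\mathfrak k$ is the unique fixed point of $\Psi$. ∎

## 5. The higher order singularities

**Theorem 5.1 (cusps).** *The solution of Theorem 4.2 is $C^1$ on $\Omega$ away from the pre-shock, and $\mathfrak s\in C^2[0,T]$. For $t>0$ the following hold, up to each side of the shock.*

1. *$q^w$ is $C^1$, and $|q^w_\theta|\lesssim\ell^{-5}$.*
2. *$k_\theta$ and $\varpi$ are $C^1$ off $\mathfrak s_2$ and up to $\mathfrak s_2$ from the left, with $|k_{\theta\theta}|\lesssim\tau_2^{-1/2}$ and $|\varpi_\theta|\lesssim1+t\tau_2^{-1/2}$. As $\theta\to\mathfrak s_2(t)^+$,*
$$k_{\theta\theta}\asymp(\theta-\mathfrak s_2)^{-1/2},\qquad \varpi_\theta\asymp t\,(\theta-\mathfrak s_2)^{-1/2}.$$
3. *$q^z$ vanishes outside $\mathcal D_1$ and is $C^1$ in $\mathcal D_1$, with $|q^z_\theta|\lesssim\tau_1^{-1/2}$. For $\mathfrak s_1<\theta\le\mathfrak s_2$,*
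$$-q^z_\theta\asymp(\theta-\mathfrak s_1)^{-1/2}.$$

### 5.1 Continuity of the first derivatives

We know that $q^w$ and $g$ are continuous, and (4.17) gives $|g|\lesssim\tau_2^{1/2}$. Since $[\varpi]=0$, we may integrate (2.3) across the shock. This gives
$$
\varpi=\varpi_0(\phi(0))\,I(0)+\tfrac43\,g\int_{\tau_2}^t(c^2\circ\phi)\,I^{-1}\,ds, \tag{5.1}
$$
where the last term is absent outside $\mathcal D_2$. So $\varpi$ is continuous, and so is $a_\theta=2b-\frac14R\varpi$ on $\Omega$.

By (2.4), $q^z$ solves $L_1q^z=G(q^z,y,t)$, where
$$
G(q,y,t)=-q^2-(\tfrac13q^w-\tfrac1{12}ck_\theta+\tfrac83a)\,q-\tfrac1{12}ck_\theta q^w-\tfrac83za_\theta .
$$
Its boundary value is
$$
q^z_-=\frac{\dot z_-+\frac14c_-\dot k_-+\frac83az_-}{\dot{\mathfrak s}-\lambda_{1,-}}\simeq-\tfrac98\kappa^{-3}t^{1/2}. \tag{5.2}
$$
By (4.17), this relation may be differentiated once. The coefficients of $G$ and the boundary value are continuous, so $q^z$ is continuous in $\mathcal D_1$.

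Follow the 1-characteristic that leaves the shock at time $\tau=\tau_1$. By (4.10), $\tau_2$ decreases along it from $\tau$ at a rate close to $1$. So $|k_\theta|\lesssim\tau^{1/2}$, and $k_\theta=0$ after time $3\tau$. Integrating (2.1) and (2.4), and using (4.9), we obtain
$$
|z|\lesssim\tau_1^{3/2},\qquad |q^z|+|\nabla z|+|\nabla k|\lesssim\tau_1^{1/2}. \tag{5.3}
$$
Hence $q^z$ is also continuous across $\mathfrak s_1$, and $V$ is $C^1$. Lemma 4.5 now gives (1).

In (4.16), substitute $\dot k_-=\frac d{dt}\mathcal K(w_-,w_+)$. Since $\nabla\mathcal K=O(t)$, we can solve for $\dot w_\pm$, and the result is $C^1$. Thus $w_\pm$, $z_-$, $k_-$ and $\mathfrak s$ are $C^2$ on $(0,T]$.

### 5.2 The shock curve at $t=0$

In this subsection $\beta$ denotes various constants that do not depend on the sign $\pm$.

By (4.3), $\dot h=-h/(2t)+O(t)$. Multiplying by $t^{1/2}$ and integrating gives $h=O(t^2)$. For $|x|\lesssim t^{3/2}$, (4.6) and (5.3) give $\dot W=-\frac83\kappa a_0(0)+O(t^{1/2})$.

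With this and (4.1), each $O(t)$ in (4.3) improves to $\beta t+o(t)$. Then $\dot h=-h/(2t)+\beta t+o(t)$, so that $h=\beta t^2+o(t^2)$ and $\dot h=\beta t+o(t)$. From (4.1) and (4.14) we get
$$
\dot{\mathfrak s}-\lambda_{3,\pm}=\pm t^{1/2}+\beta t+o(t),\qquad q^w_\pm=-\tfrac12t^{-1}\pm\beta t^{-1/2}+o(t^{-1/2}).
$$
By (4.16), $\dot w_\pm=\mp\frac12t^{-1/2}+\beta+o(1)$ as $t\to0$. Therefore $\ddot{\mathfrak s}=\frac d{dt}\Sigma(w_-,w_+)$ has a limit, and $\mathfrak s\in C^2[0,T]$.

### 5.3 The weak contact

By (4.12) and (4.17), $g_-$ is $C^1$ for $t>0$, with $\dot g_-\simeq288\kappa^{-6}t^{-1/2}$. Hence $g$ is $C^1$ in $\mathcal D_2$, and
$$
Rg_\theta\simeq216\,\kappa^{-5}\tau_2^{-1/2},\qquad k_{\theta\theta}=Rg_\theta+O(\ell^{-2}\tau_2^{1/2}).
$$
Since $\ell^{-2}\le t^{-1}$, this proves the claims about $k$.

Because $[Rv]=0$, the identity (4.11) remains true across the shock. So the first term in (5.1) is $C^1$ with bounded gradient, also across $\mathfrak s_2$. By (4.9), the integral in (5.1) has bounded gradient. Thus, in $\mathcal D_2$,
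$$
\varpi_\theta=\tfrac43g_\theta\int_{\tau_2}^t(c^2\circ\phi)\,I^{-1}\,ds+O(1),
$$
and the integral is comparable to $t-\tau_2$. This completes the proof of (2).

### 5.4 The weak rarefaction

Let $P=Dq^z$ and $\lambda=\lambda_1-\dot{\mathfrak s}$. In $\mathcal D_1$ we have $\lambda\simeq-\frac23\kappa$, so we can write the equation for $q^z$ as an evolution in $y$:
$$
\partial_yq^z+\lambda^{-1}Dq^z=\lambda^{-1}G .
$$
Applying $D$ gives
$$
L_1P=G_qP+G_t+\lambda^{-1}(D\lambda)(P-G), \tag{5.4}
$$
where $G_t$ is taken at fixed $(q,y)$.

The coefficients of $G$ are $C^1$ except on $\mathfrak s_2$. There their derivatives have an integrable singularity, which the 1-characteristics cross transversally. The argument at the end of Lemma 4.5 therefore shows that $q^z$ is $C^1$ in all of $\mathcal D_1$, and that (5.4) holds in integrated form.

By (4.4), (4.14) and part (2),
$$
|D\lambda|\lesssim\ell^{-1},\qquad |Dq^w|\lesssim\ell^{-4},\qquad |Dk_\theta|\lesssim\tau_2^{-1/2},\qquad |Da_\theta|\lesssim\ell^{-1}+\tau_2^{-1/2}.
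$$
Combining these with (5.3), along the characteristic $\tau_1=\tau$ we have $|G|\lesssim\tau^{1/2}\ell^{-2}$ and
$$
|L_1P|\lesssim\ell^{-2}|P|+\tau^{1/2}\ell^{-4}+\ell^{-2}\tau_2^{-1/2}.
$$
On this characteristic $\ell^3\gtrsim(t-\tau)+\tau^{3/2}$. Inside $\mathcal D_2$ we also have $t-\tau\asymp\tau-\tau_2$. Hence
$$
\int\tau^{1/2}\ell^{-4}\,dt\lesssim1,\qquad \int\ell^{-2}\tau_2^{-1/2}\,dt\lesssim\int_0^\tau(\tau-s)^{-2/3}s^{-1/2}\,ds\lesssim\tau^{-1/6}.
$$
Both terms are of lower order than the boundary value $P=\dot q^z_-(\tau)\simeq-\frac9{16}\kappa^{-3}\tau^{-1/2}$ given by (5.2). By (4.9) and Grönwall's inequality,
$$
P\simeq-\tfrac9{16}\kappa^{-3}\tau_1^{-1/2}\quad\text{throughout }\mathcal D_1 .
$$
Finally, $q^z_\theta=(G-P)/\lambda$. In all of $\mathcal D_1$ we have $|G|\lesssim\tau_1^{-1/2}$. Between $\mathfrak s_1$ and $\mathfrak s_2$ we have $\ell\asymp t^{1/3}$, so $|G|\lesssim t^{1/3}\tau_1^{-1/2}$, and there
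$$
q^z_\theta\simeq-\tfrac{27}{32}\kappa^{-4}\tau_1^{-1/2}.
$$
This proves (3) and completes the proof of Theorem 5.1. ∎

## 6. Shock development for 2D Euler

**Theorem 6.1.** *(a) For data satisfying (3.1) with $\varepsilon\le\varepsilon_0(M)$, the solution of (1.1) is $C^n$ before $T_*$ and forms a pre-shock on the ray $\theta=\xi_*$. Up to that time,*
$$
u_\theta=\tfrac12rw,\quad u_r=ra,\quad \rho=\tfrac1{16}r^2w^2,\quad E=\tfrac1{32}r^4w^2(a^2+\tfrac5{16}w^2),\quad S=0,
$$
*with $w$ and $a$ as described in Theorem 3.1. The resulting pre-shock satisfies the assumptions of §4.1.*

*(b) Any data as in §4.1 launch an entropy-producing regular shock solution with a $C^2$ shock surface, unique in $\mathcal X(M,T)$. For $t>0$ it is $C^2$ off the shock and the two $C^1$ characteristic surfaces $\theta=\mathfrak s_i(t)$. It is $C^2$ up to the shock from both sides, and up to each $\mathfrak s_i$ from the left. Moreover:*

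1. *On the shock, $[u_r]=0$ and*
$$[u_\theta]\asymp rt^{1/2},\qquad [\rho]\asymp r^2t^{1/2},\qquad [E]\asymp r^4t^{1/2},\qquad [S]\asymp t^{3/2},$$
$$[\partial_\theta u_r]=r\big(1-\tfrac18\kappa\varpi_0(0)\big)[w]+O(rt^{3/2}).$$

2. *$S$ vanishes outside $\mathcal D_2$. The functions $u_\theta$ and $p$ are $C^2$ across $\mathfrak s_2$, where $|\partial_\theta^2u_\theta|\lesssim rt^{-5/3}$ and $|\partial_\theta^2p|\lesssim r^4t^{-5/3}$. The functions $S,\rho,u_r$ are $C^{1,1/2}$ there, and as $\theta\to\mathfrak s_2^+$,*
$$\partial_\theta^2S\asymp-r^{-2}\partial_\theta^2\rho\asymp-(rt)^{-1}\partial_\theta^2u_r\asymp(\theta-\mathfrak s_2)^{-1/2}.$$

3. *$u_r$ is $C^2$ across $\mathfrak s_1$, where $|\partial_\theta^2u_r|\lesssim rt^{-2/3}$. The functions $u_\theta,\rho$ are $C^{1,1/2}$ there, and as $\theta\to\mathfrak s_1^+$,*
$$-r^{-1}\partial_\theta^2u_\theta\asymp r^{-2}\partial_\theta^2\rho\asymp(\theta-\mathfrak s_1)^{-1/2}.$$

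The coefficient $1-\frac18\kappa\varpi_0(0)$ is negative for the formation data of [BDSV], by Remark 3.3. It is also negative for their pre-shock data, which satisfy $\kappa\varpi_0\ge10$.

**Proof.** Part (a) is Theorem 3.1. Existence and uniqueness in (b) are Theorem 4.2. Entropy is produced because gas crosses the shock from $+$ to $-$ and $[k]>0$.

The remaining statements follow from the identities
$$
b_\theta=\tfrac12(q^w+q^z),\quad \frac{p_\theta}p=\frac{2(q^w-q^z)}c,\quad \frac{\rho_\theta}\rho=\frac{q^w-q^z}c-\tfrac12k_\theta,\quad a_\theta=2b-\tfrac14R\varpi .
$$
For (1), use (4.17) and $\varpi=\varpi_0(0)+O(t)$ on the shock, which follows from (5.1).

For (2) and (3), differentiate the identities and apply Theorem 5.1, noting that $\ell\asymp t^{1/3}$ on both curves and $\tau_1\asymp t$ on $\mathfrak s_2$. On $\mathfrak s_2$ only $k_{\theta\theta}$ and $\varpi_\theta$ are singular, and on $\mathfrak s_1$ only $q^z_\theta$ is. Integrating the upper bounds gives the Hölder estimates. Time derivatives are recovered from (2.1). ∎

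**Remark 6.2 (comparison with [BDSV]).** Our solution obeys the bounds that define their space $\mathcal X_{\bar\varepsilon}$, once their parameter $\mathsf m$ is large. The bounds on $z,k,\mathfrak s$ are (5.3) and §5.2. If $w_{\mathsf B}$ is the Burgers solution with the same shock curve, the labels of $w$ and $w_{\mathsf B}$ differ by $O(t^2)$. Hence (4.2) gives $|w-w_{\mathsf B}|\lesssim t$ and $|\partial_\theta(w-w_{\mathsf B})|\lesssim\ell^{-1}$.

Three details of their precise statements need adjustment. None affects their Theorem 1.2.

- Their four-term pre-shock expansion is stated for $C^4$ data, with a footnote explaining that the higher coefficients then depend on the point. Theorem 3.1 gives three constant coefficients when $n=4$, and four with the stated remainder when $n\ge6$.
- Their Theorem 7.2 bounds $\partial_\theta^2u_\theta$ on $\mathfrak s_2$ by $Crt^{-1/2}$. By (4.14) and Theorem 5.1(3), its size there is exactly $rt^{-5/3}$, which is also the rate in their own estimate for $q^w_\theta$.
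- The signs of $\partial_\theta^2u_\theta$ and $\partial_\theta^2\rho$ near $\mathfrak s_1$ are reversed in their Theorem 7.2. The signs above agree with their Theorem 6.1.

## References

[ACG] J. Anderson, S. Chaturvedi, C. Graham, *Shock formation in 1D conservation laws I: Inviscid structure*, arXiv:2506.17148.

[BDSV] T. Buckmaster, T. D. Drivas, S. Shkoller, V. Vicol, *Simultaneous development of shocks and cusps for 2D Euler with azimuthal symmetry from smooth data*, Ann. PDE 8 (2022); arXiv:2106.02143.

[BSV] T. Buckmaster, S. Shkoller, V. Vicol, *Formation of shocks for 2D isentropic compressible Euler*, Comm. Pure Appl. Math. 75 (2022).

[CD] S. Chen, L. Dong, *Formation and construction of shock for p-system*, Sci. China Ser. A 44 (2001).

[Ch] D. Christodoulou, *The Shock Development Problem*, EMS, 2019.

[CL] D. Christodoulou, A. Lisibach, *Shock development in spherical symmetry*, Ann. PDE 2 (2016).

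[CWX] Z. Chen, M. Wang, C. Xie, *Shock development for one-dimensional hyperbolic systems with rotation*, arXiv:2612.02089.

[DY] M. Ding, H. Yin, *Formation and construction of a shock wave for one dimensional $n\times n$ strictly hyperbolic conservation laws with small smooth initial data*, arXiv:2212.05460.

[Hö] L. Hörmander, *Lectures on Nonlinear Hyperbolic Differential Equations*, Springer, 1997.

[Ko] D.-X. Kong, *Formation and propagation of singularities for $2\times2$ quasilinear hyperbolic systems*, Trans. Amer. Math. Soc. 354 (2002).

[La] P. D. Lax, *Development of singularities of solutions of nonlinear hyperbolic partial differential equations*, J. Math. Phys. 5 (1964).

[Le] M.-P. Lebaud, *Description de la formation d'un choc dans le p-système*, J. Math. Pures Appl. 73 (1994).

[LL] L. D. Landau, E. M. Lifshitz, *Fluid Mechanics*, 2nd ed., Pergamon, 1987.

[LY] T.-T. Li, W.-C. Yu, *Boundary Value Problems for Quasilinear Hyperbolic Systems*, Duke University, 1985.

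[NSV] I. Neal, S. Shkoller, V. Vicol, *A characteristics approach to shock formation in 2D Euler with azimuthal symmetry and entropy*, arXiv:2302.01289.

[RR] J. Rauch, M. Reed, *Jump discontinuities of semilinear, strictly hyperbolic systems in two variables: creation and propagation*, Comm. Math. Phys. 81 (1981).

[Yi] H. Yin, *Formation and construction of a shock wave for 3-D compressible Euler equations with the spherical initial data*, Nagoya Math. J. 175 (2004).

[YZ] H. Yin, W. Zhu, *Formation and construction of large variational shock waves for 1-D $n\times n$ quasilinear hyperbolic conservation systems*, arXiv:2506.19313.
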